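\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\PP}{\mathcal P}
\newcommand{\BB}{\mathcal B}
\newcommand{\FF}{\mathcal F}
\newcommand{\CF}{\mathcal{CF}}
\newcommand{\SB}{\mathcal{SB}}
\newcommand{\N}{\mathbb N}

\begin{document}

\title[Sharp Lochs-type theorems]{Sharp Lochs-type theorems for sequences of interval partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Lochs-type theorem estimates the number $L_n$ of digits of a real number, in a target numeration system, that can be deduced from its first $n$ digits in a source system. Berth\'e, Cesaratto, Rotondo and Safe proved that $f_2(L_n)\sim f_1(n)$ almost everywhere for log-balanced sequences of partitions with weight functions $f_1$ and $f_2$, under conditions that exclude slow sources such as the Farey partitions. We remove the condition on $f_1$ and find exactly the pairs of weights for which the conclusion holds. We also characterize the targets that satisfy it, almost everywhere and in measure. We then determine the error term: for any self-refining target with shrinking intervals, balanced or not, one explicit series decides how much information the conversion can lose. This gives zero--one laws for changes of base and for the continued fraction, Farey and Stern--Brocot partitions.
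\end{abstract}

\maketitle

\section{Introduction}

Lochs \cite{Lochs} showed that $n$ decimal digits of a typical real number determine about $0.97n$ of its partial quotients. His theorem has been supplemented by large deviation bounds \cite{Fai97}, a central limit theorem \cite{Fai98} and a law of the iterated logarithm \cite{Wu}. It has been carried over to beta-expansions (see \cite{FWL}), to fibred systems \cite{BDK,DF,Her} and to random maps \cite{KVZ}. The same problem arises in information theory, in the analysis of the interval algorithm for random number generation \cite{HH,WH}.

Dajani and Fieldsteel \cite{DF} showed that the theorem is really one about two sequences of interval partitions of $[0,1]$, a \emph{source} $\PP^1$ and a \emph{target} $\PP^2$. If $I^i_n(x)$ is the interval of depth $n$ of $\PP^i$ that contains $x$, the quantity of interest is the \emph{Lochs index}
\begin{equation}\label{eq:index}
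 L_n=L_n(x,\PP^1,\PP^2):=\sup\{m\in\N:\ I^1_n(x)\subseteq I^2_m(x)\}.
\end{equation}
They treated sequences of positive entropy. Berth\'e, Cesaratto, Rotondo and Safe \cite{BCRS} introduced the larger class of \emph{log-balanced} sequences, for which the information $J^i_n(x)=-\log\lambda(I_n^i(x))$ is asymptotic to some \emph{weight function} $f_i(n)$. Their main theorem is the law
\begin{equation}\label{eq:law}
 \lim_{n\to\infty}\frac{f_2(L_n)}{f_1(n)}=1
\end{equation}
almost everywhere, under three assumptions: $\sum_n e^{-\delta f_1(n)}<\infty$ for all $\delta>0$, the function $f_2$ is nondecreasing, and $f_2(m+1)\sim f_2(m)$. To our knowledge this is the most general almost everywhere result so far. The first assumption excludes two of their main examples, the Farey and the three-distance partitions. They leave open whether a summability condition is needed \cite[Remark 6.11]{BCRS}.

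The present paper determines when \eqref{eq:law} holds and how large its error is.

Theorem~\ref{thm:weights} shows that the first two assumptions can be deleted, and gives a necessary and sufficient condition on the pair $(f_1,f_2)$. Theorem~\ref{thm:targets} starts from an arbitrary target, neither log-balanced nor self-refining, and gives a necessary and sufficient condition on it, almost everywhere as well as in measure. Both rest on a covering inequality for arbitrary families of intervals, which also yields remainders and limit laws.

The error in \eqref{eq:law} is made up of the fluctuations of $J^1$ and $J^2$ around their weights, and of the \emph{loss} $\Delta_n=J^1_n-J^2_{L_n}$. The loss is the information that has been read from the source and not yet converted. Theorem~\ref{thm:series} is a Khinchin-type dichotomy for it. Let the target be self-refining, with $\ell_m=\lambda(I^2_m(x))\to0$, and let $w$ be a gauge function. The inequality $\lambda(I^1_n(x))<w(\ell_{L_n})$ is then governed by the series
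\[
 \sum_{m\ge0}w(\ell_m)\Big(\frac1{\ell_{m+1}}-\frac1{\ell_m}\Big).
\]
At almost every point of convergence the inequality has finitely many solutions $n$, for every source with shrinking intervals. At almost every point of divergence it has infinitely many, for every such source that has bounded geometry and is transverse to the target. Sources of this kind always exist, so the criterion is sharp for each individual target. No weight function is involved.

Here are two illustrations, for the Lebesgue measure. For the conversion from the Farey partitions $\FF$ to the binary ones $\BB_2$, we obtain
\begin{equation}\label{eq:FB}
 L_n(x,\FF,\BB_2)=\frac{2\log n}{\log 2}+O(\log\log n)\quad\text{a.e.},
\end{equation}
whereas the theorems of \cite{BCRS} give the main term in measure. In Lochs' original problem, with $q_m$ the denominator of the $m$-th convergent of $x$, we obtain
\begin{equation}\label{eq:DCF}
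 \limsup_{n\to\infty}\frac{n\log 10-2\log q_{L_n}}{\log n}=2\quad\text{a.e.}
\end{equation}

\medskip
\paragraph*{\bf Plan of the article}
Section~\ref{sec:statements} contains the definitions and the statements. Section~\ref{sec:basic} proves the covering inequality and relates it to the Lochs index. Section~\ref{sec:examples} treats the arithmetic examples. The theorems on \eqref{eq:law} are proved in Section~\ref{sec:first}, and the dichotomy in Section~\ref{sec:second}. Section~\ref{sec:final} discusses the remaining hypotheses and some open questions.

\section{Sequences of partitions and Lochs-type theorems}\label{sec:statements}

We set up the notation in Section~\ref{ssec:def}. The results on \eqref{eq:law} are stated in Section~\ref{ssec:first}, those on the loss in Section~\ref{ssec:second}, and the arithmetic applications in Section~\ref{ssec:arith}.

\subsection{Information and weight functions}\label{ssec:def}

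We let $0\in\N$ and write $|\cdot|$ for the Lebesgue measure. Throughout, $\lambda$ is a Borel probability measure on $[0,1]$ without atoms. The absence of atoms is automatic as soon as one log-balanced sequence exists \cite[Proposition 3.2]{BCRS}.

A \emph{partition} is a family of disjoint nonempty open subintervals of $(0,1)$ whose union has measure $1$. This includes the topological partitions used in \cite{BCRS}. In a sequence of partitions $\PP=\{P_n\}_{n\in\N}$ we always take $P_0=\{(0,1)\}$, so that the set in \eqref{eq:index} is nonempty. For almost every $x$ and all $n$, the point $x$ lies in an interval $I_n(x)\in P_n$ of positive measure. We consider only such points, and put
\[ J_n(x):=-\log\lambda(I_n(x)). \]
The sequence is \emph{self-refining} if $P_{n+1}$ refines $P_n$ for every $n$. It is \emph{shrinking} if $J_n\to\infty$ a.e.

A \emph{scale} is a function $f:\N\to\mathbb R$ that tends to $+\infty$; we set $f(\infty)=\infty$. It is \emph{regular} if $f(n+1)/f(n)\to1$. We associate with it the functions
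\[
 f^*(m):=\min_{j\ge m}f(j),\qquad M_f(t):=\max\{m:\ f(m)\le t\}\quad(t\ge\min f).
\]

\begin{definition}[\cite{BCRS}]
A scale $f$ is a \emph{weight function} of $\PP$ a.e.\ (resp.\ in measure) if $J_n/f(n)\to1$ a.e.\ (resp.\ in measure). A sequence that has one is called \emph{log-balanced} a.e.\ (resp.\ in measure).
\end{definition}

Superscripts $1$ and $2$ always refer to the source and to the target.

\begin{definition}
The \emph{envelope} of the target is $H_m:=\inf_{j\ge m}J^2_j$. When $L_n$ is finite, the \emph{loss} is $\Delta_n:=J^1_n-J^2_{L_n}\ge0$.
\end{definition}

If the target is self-refining, then $H_m=J^2_m$. If it is shrinking, then $L_n$ is finite a.e.

\subsection{Necessary and sufficient conditions}\label{ssec:first}

We begin with the known result. For linear weights it is due to Dajani and Fieldsteel \cite{DF}.

\begin{theorem}[{\cite[Theorems 6.8 and 6.14]{BCRS}}]\label{thm:old}
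Let $f_2$ be a nondecreasing regular scale.
\begin{enumerate}[(i)]
\item If $f_1,f_2$ are a.e.\ weight functions of $\PP^1,\PP^2$, and $\sum_ne^{-\delta f_1(n)}$ converges for all $\delta>0$, then \eqref{eq:law} holds a.e.
\item If $f_1,f_2$ are weight functions in measure of $\PP^1,\PP^2$, and $\PP^2$ is self-refining, then \eqref{eq:law} holds in measure.
\end{enumerate}
\end{theorem}

Our first theorem covers all weight functions.

\begin{theorem}\label{thm:weights}
Let $\PP^2$ have the a.e.\ weight function $f_2$, write $M=M_{f_2}$, and let $f_1$ be any scale.
\begin{enumerate}[(i)]
\item If $\PP^1$ has the a.e.\ weight function $f_1$ and $0<\epsilon<1$, then for almost every $x$ and all large $n$,
\begin{equation}\label{eq:sandwich}
 M\big((1-\epsilon)f_1(n)\big)\le L_n\le M\big((1+\epsilon)f_1(n)\big).
\end{equation}
\item The law \eqref{eq:law} holds a.e.\ for every $\PP^1$ with a.e.\ weight function $f_1$ if and only if
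\begin{equation}\label{eq:star}
 \lim_{\epsilon\to0^+}\ \liminf_{n\to\infty}\frac{f_2\big(M((1-\epsilon)f_1(n))\big)}{f_1(n)}=1.
\end{equation}
\item Condition \eqref{eq:star} holds for every scale $f_1$ if and only if $f_2^*$ is regular. This is the case whenever $f_2$ is regular.
\end{enumerate}
If $\PP^2$ is self-refining, the theorem remains true with ``in measure'' in place of ``a.e.'' throughout. In (i), the conclusion is then that \eqref{eq:sandwich} holds on a set whose measure tends to $1$.
\end{theorem}

\begin{rmk}
In particular, regularity of $f_2$ is the only assumption on the weights needed in Theorem~\ref{thm:old}. It is also asked in \cite[Remark 6.11]{BCRS} whether \eqref{eq:law} can fail when $f_1=f_2=f$. For nondecreasing $f$, it can if and only if $f$ is not regular. Indeed, the quotient in \eqref{eq:star} is then at most $f(n-1)/f(n)$.
\end{rmk}

The second theorem makes no prior assumption on the target.

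\begin{theorem}\label{thm:targets}
Fix a mode of convergence, a.e.\ or in measure, to be used for all limits and weight functions. Let $\PP^2$ be any sequence of partitions and $f_2$ a nondecreasing scale. The following are equivalent:
\begin{enumerate}[(a)]
\item the law \eqref{eq:law} holds for every log-balanced $\PP^1$, with $f_1$ a weight function of it;
\item the law \eqref{eq:law} holds for some $\PP^1$ with a regular weight function $f_1$;
\item $f_2$ is regular and $H_m/f_2(m)\to1$.
\end{enumerate}
When they hold, an arbitrary sequence $\PP^1$ and a scale $f_1$ satisfy \eqref{eq:law} if and only if $f_1$ is a weight function of $\PP^1$.
\end{theorem}

For self-refining targets, log-balancedness is therefore a consequence of the law, and the binary source suffices to test it. The same method gives a remainder and a limit law.

\begin{theorem}\label{thm:error}
Let $\PP^1,\PP^2$ be sequences of partitions and $f_1$ a scale.
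\begin{enumerate}[(i)]
\item Let $g$ be nondecreasing, with $\log t\le g(t)=o(t)$ and $g(2t)=O(g(t))$ as $t\to\infty$. Let $f_2$ be a nondecreasing scale with $f_2(m+1)-f_2(m)=O(g(f_2(m)))$. If $J^i_n=f_i(n)+O(g(f_i(n)))$ a.e.\ for $i=1,2$, then
\[ f_2(L_n)=f_1(n)+O\big(g(f_1(n))\big)\quad\text{a.e.} \]
The implied constants may depend on $x$.
\item Let $h>0$ and $0<\beta<1$. Suppose that $(H_m-hm)/m^\beta$ converges in law to $Y$, and that $(J^1_n-f_1(n))/f_1(n)^\beta\to0$ in measure. Put $t_n=f_1(n)/h$. Then $(L_n-t_n)/t_n^\beta$ converges in law to $-Y/h$.
\end{enumerate}
\end{theorem}

Central limit theorems as in (ii) were proved for various sources of positive entropy in \cite{Fai98,FWL,Her,KVZ}.

\subsection{The exact size of the loss}\label{ssec:second}

If source and target coincide, nothing is lost. A lower bound for the loss thus requires that some endpoints of the target be missed by the source.

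\begin{definition}
A sequence of partitions has \emph{bounded geometry} if it is self-refining and there is $c>0$ such that $\lambda(I')\ge c\lambda(I)$ whenever $I'\in P_{n+1}$ is contained in $I\in P_n$.

The source is \emph{transverse} to the target if there is $\delta>0$ such that, for almost every $x$ and all large $m$, some endpoint of $I^2_m(x)$ belongs to an (open) interval of $\PP^1$ of measure at most $\lambda(I^2_m(x))^{1+\delta}$.
\end{definition}

A \emph{gauge} is a nondecreasing function $w:(0,1]\to(0,\infty)$ that tends to $0$ at $0$. We write $\ell_m=\ell_m(x)=\lambda(I^2_m(x))$ and
\[ S_w(x):=\sum_{m\ge0}w(\ell_m)\Big(\frac1{\ell_{m+1}}-\frac1{\ell_m}\Big). \]

\begin{theorem}\label{thm:series}
Let $\PP^1$ and $\PP^2$ be shrinking, let $\PP^2$ be self-refining, and let $w$ be a gauge.
\begin{enumerate}[(i)]
\item For almost every $x$ with $S_w(x)<\infty$,
\[ \lim_{n\to\infty}\frac{\lambda(I^1_n(x))}{w(\ell_{L_n})}=\infty. \]
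\item If $\PP^1$ has bounded geometry and is transverse to $\PP^2$, then for almost every $x$ with $S_w(x)=\infty$,
\[ \liminf_{n\to\infty}\frac{\lambda(I^1_n(x))}{w(\ell_{L_n})}=0. \]
\end{enumerate}
For every such $\PP^2$ there is a shrinking source that satisfies the assumptions of (ii).
\end{theorem}

\begin{corollary}\label{cor:loss}
Let $\PP^1$ and $\PP^2$ be shrinking, and let $\PP^2$ be self-refining.
\begin{enumerate}[(i)]
\item $J^2_{L_n}/J^1_n\to1$ at almost every point where $J^2_{m+1}/J^2_m\to1$.
\item If $\PP^2$ has bounded geometry, then $\limsup_n\Delta_n/\log J^1_n\le1$ a.e.
\item If $\PP^1$ has bounded geometry and is transverse to $\PP^2$, then we have $\limsup_n\Delta_n/\log J^1_n\ge1$ a.e.
\end{enumerate}
\end{corollary}

Part (i) is a Lochs-type theorem with no weight function at all. Part (iii), applied to the bases $2$ and $3$, shows that the remainder in Theorem~\ref{thm:error}(i) cannot be lowered to $o(\log f_1(n))$, even when all the errors in its hypotheses are bounded.

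\subsection{Integer bases versus continued fractions, Farey and Stern--Brocot}\label{ssec:arith}

Here $\lambda$ is the Lebesgue measure. For an integer $b\ge2$, the sequence $\BB_b$ is cut at depth $n$ at the multiples of $b^{-n}$. The intervals of depth $n$ of $\CF$ are those on which the partial quotients $a_1,\dots,a_n$ are constant. The Farey sequence $\FF$ is cut at depth $n$ at the fractions with denominator at most $n+1$. The Stern--Brocot sequence $\SB$ splits every interval at the mediant of its endpoints at each step.

\begin{theorem}\label{thm:examples}
Let $\PP^1=\BB_b$ and let $\psi:[0,\infty)\to(0,1/2]$ be nonincreasing. The set of $x$ such that
\[ |I^1_n(x)|<\psi(n)\,|I^2_{L_n}(x)|\quad\text{for infinitely many }n \]
has measure $0$ if the following series converges, and measure $1$ if it diverges:
\begin{enumerate}[(i)]
\item $\sum_n\psi(n)$, if $\PP^2=\BB_{b'}$ and $\log b'/\log b$ is irrational;
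\item $\sum_n\psi(n)\log(1/\psi(n))$, if $\PP^2=\FF$ or $\PP^2=\SB$;
\item $\sum_n\sqrt{\psi(n)}$, if $\PP^2=\CF$.
\end{enumerate}
\end{theorem}

Since $J^{\CF}_m=2\log q_m+O(1)$, part (iii) gives \eqref{eq:DCF}. Note that $\SB$ is not a.e.\ log-balanced \cite[Theorem 2.4]{BCRS}. By Theorem~\ref{thm:targets}, no nondecreasing $f_2$ makes \eqref{eq:law} true a.e.\ for the conversion from $\BB_b$ to $\SB$. The loss in that conversion nevertheless obeys an exact law.

\section{Basic properties of families of intervals}\label{sec:basic}

This section compares the size of the target intervals around a point with the room that they leave on both sides of it. The first gives an upper bound for the Lochs index and the second a lower bound. We show that the two are close, for every target.

Let $F(x)=\lambda([0,x])$. This function is continuous and nondecreasing, it is injective outside a $\lambda$-null set, and it sends $\lambda$ to the Lebesgue measure. For $x\in I=(y,z)$, put
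\[ d(x,I):=\min\{F(x)-F(y),\,F(z)-F(x)\}. \]
An interval that contains $x$ and is not contained in $I$ must contain $[y,x]$ or $[x,z]$. Hence, for every interval $K$,
\begin{equation}\label{eq:room}
 x\in K\ \text{ and }\ \lambda(K)<d(x,I)\quad\Longrightarrow\quad K\subseteq I.
\end{equation}

The next inequality is immediate for a partition, with the bound $2\epsilon$. Its point is that the intervals may overlap in any way and have any sizes. It is similar in spirit to the one-dimensional Solyanik estimates for maximal functions (see \cite{HP}).

\begin{proposition}\label{prop:cover}
Let $\mathcal G$ be a countable family of open subintervals of $(0,1)$. For $x\in\bigcup\mathcal G$, put
\[ R(x)=\sup_{x\in I\in\mathcal G}\lambda(I),\qquad D(x)=\sup_{x\in I\in\mathcal G}d(x,I). \]
Then $\lambda(D<\epsilon R)\le2\epsilon/(1-2\epsilon)$ for $0<\epsilon<1/2$. In particular, $\lambda(D<\epsilon R)\le4\epsilon$ for all $\epsilon>0$.
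\end{proposition}

\begin{proof}
If $D(x)<\epsilon R(x)$, then $x$ lies in some $I=(y,z)\in\mathcal G$ with $d(x,I)\le D(x)<\epsilon\lambda(I)$. By symmetry, it is enough to bound by $\epsilon/(1-2\epsilon)$ the measure of the set of $x$ for which $I$ can be chosen with
\begin{equation}\label{eq:left}
 F(x)-F(y)\le D(x)<\epsilon\lambda(I).
\end{equation}
By monotone convergence and inner regularity, it is enough to bound $\lambda(C)$, where $C$ is a nonempty compact set of points that satisfy \eqref{eq:left} with $\lambda(I)\ge\eta$, for a fixed $\eta>0$.

We select points of $C$ from right to left. Let $x_1=\max C$. Given $x_i$, choose $I_i=(y_i,z_i)$ as in \eqref{eq:left}, with $s_i:=\lambda(I_i)\ge\eta$. Let $x_{i+1}$ be the largest point of $C$ with $F(x_{i+1})\le F(x_i)-\epsilon s_i$, if there is one. The process stops after finitely many steps. The sets $\{x:F(x_i)-\epsilon s_i<F(x)\le F(x_i)\}$ cover $C$, so that $\lambda(C)\le\epsilon\sum_is_i$.

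Let $j>i$. Then $F(y_j)\le F(x_j)\le F(x_i)-\epsilon s_i$. If we also had $F(z_j)\ge F(x_i)+\epsilon s_i$, then $x_i$ would lie in $I_j$ with $d(x_i,I_j)\ge\epsilon s_i>D(x_i)$, which is impossible. So $F(z_j)<F(x_i)+\epsilon s_i$. It follows that the intervals
\[ \big(F(x_i)+\epsilon s_i,\ F(z_i)\big)\subseteq[0,1] \]
are pairwise disjoint. By \eqref{eq:left}, the $i$-th one has length at least $(1-2\epsilon)s_i$. Thus $\sum_is_i\le1/(1-2\epsilon)$, as required. The last assertion follows when $\epsilon\le1/4$ and is trivial otherwise.
\end{proof}

We apply this to the target intervals of depth at least $m$. Put
\[ G_m(x):=-\log\,\sup_{j\ge m}d(x,I^2_j(x)). \]
Both $G_m$ and $H_m$ are nondecreasing in $m$, and $H_m\le G_m$.

\begin{proposition}\label{prop:duality}
For any two sequences of partitions and all $m,n\in\N$,
\begin{equation}\label{eq:duality}
 G_m<J^1_n\quad\Longrightarrow\quad L_n\ge m\quad\Longrightarrow\quad H_m\le J^1_n.
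\end{equation}
Moreover, for all $t\ge0$,
\begin{equation}\label{eq:tail}
 \lambda(G_m>H_m+t)\le4e^{-t}.
\end{equation}
\end{proposition}

\begin{proof}
If $G_m<J^1_n$, then $\lambda(I^1_n(x))<d(x,I^2_j(x))$ for some $j\ge m$, and $L_n\ge j$ by \eqref{eq:room}. If $L_n\ge m$, then $I^1_n(x)\subseteq I^2_j(x)$ for some $j\ge m$, and $H_m\le J^2_j\le J^1_n$. The bound \eqref{eq:tail} is Proposition~\ref{prop:cover} for $\mathcal G=\bigcup_{j\ge m}P^2_j$.
\end{proof}

For self-refining sequences, this is close to the counting of endpoints in \cite{DF,BCRS} and to the bounds of Watanabe and Han \cite{WH}. What matters here is that the exceptional event in \eqref{eq:tail} does not involve the source. We can therefore apply the Borel--Cantelli lemma along a sparse set of target depths, instead of summing over all source depths.

\begin{lemma}\label{lem:blocks}
Let $f$ be a nondecreasing scale. Let $u(m)$ and $v(m)$ be the least and the greatest $j$ with $\lfloor f(j)\rfloor=\lfloor f(m)\rfloor$. For almost every $x$ and all large $m$,
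\[ G_{u(m)}-2\log f(m)\le H_m\le G_m\le H_{v(m)}+2\log f(m). \]
\end{lemma}

\begin{proof}
For each $k\ge1$, consider the first and the last element $j$ of the block $\{j:\lfloor f(j)\rfloor=k\}$, if it is nonempty. By \eqref{eq:tail}, the inequality $G_j\le H_j+2\log k$ holds for both of them outside a set of measure at most $8/k^2$. By the Borel--Cantelli lemma, it holds for both when $k$ is large, almost everywhere. Now use $H_{u(m)}\le H_m$ and $G_m\le G_{v(m)}$.
\end{proof}

We end with some facts on scales.

\begin{lemma}\label{lem:scales}
Let $f$ be a scale and $M=M_f$.
\begin{enumerate}[(i)]
\item We have $M=M_{f^*}$, $M(t)\to\infty$, and $f(M(t))=f^*(M(t))\le t<f^*(M(t)+1)$. In particular, $f\circ M$ is nondecreasing.
\item If $f$ is regular, then $f(M(t))/t\to1$.
\item $f(M(t))/t\to1$ if and only if $f^*$ is regular.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from the definitions, and (ii) from $f(M(t))\le t<f(M(t)+1)$. Applying (ii) to $f^*$ gives one half of (iii). For the other half, suppose that $f^*(m)<f^*(m+1)$. Then $f(M(t))=f^*(m)$ for $f^*(m)\le t<f^*(m+1)$, and we let $t$ approach $f^*(m+1)$.
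\end{proof}

\section{Main examples}\label{sec:examples}

In this section $\lambda$ is the Lebesgue measure. We check transversality and evaluate $S_w$ for the arithmetic examples, and we deduce Theorem~\ref{thm:examples} from the general results. We then turn to sources of logarithmic weight. Nothing in Sections~\ref{sec:first} and~\ref{sec:second} depends on this section, apart from the elementary Lemma~\ref{lem:integral}, which holds for any $\lambda$.

\subsection{Transversality}

\begin{proposition}\label{prop:transverse}
The sequence $\BB_b$ is transverse to $\CF$, $\FF$ and $\SB$. It is transverse to $\BB_{b'}$ if $\rho=\log b'/\log b$ is irrational.
\end{proposition}

\begin{proof}
An interval of $\CF$, $\FF$ or $\SB$ has the form $(p/q,p'/q')$ with $p'q-pq'=1$. It is determined by $(q,q')$ and has length $1/(qq')$. Let $\Sigma$ be the set of divisors of powers of $b$. The intervals with $q,q'\in\Sigma$ have total length at most $(\sum_{q\in\Sigma}1/q)^2<\infty$, so almost every $x$ lies in only finitely many of them. Every other interval has an endpoint that belongs to an interval of $\BB_b$ at each depth.

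For the second assertion, let $v_p$ be the $p$-adic valuation. We have $\sum_p(v_p(b')-\rho v_p(b))\log p=0$, and not all terms vanish since $\rho$ is irrational. So there are a prime $p$ and $\delta>0$ with $v_p(b')>(1+\delta)\rho v_p(b)$. Put $n=\lceil(1+\delta)\rho m\rceil$. For large $m$, the integer $(b')^m$ does not divide $b^n$. The two endpoints of an interval of depth $m$ of $\BB_{b'}$ are then not both multiples of $b^{-n}$. One of them lies in an interval of $\BB_b$ of length $b^{-n}\le(b')^{-(1+\delta)m}$.
\end{proof}

\subsection{The series}

For a positive nonincreasing function $\psi$ on $[0,\infty)$, consider the gauge $w(s)=s\psi(-\log s)$ and write $S[\psi]=S_w$. Then
\begin{equation}\label{eq:psi}
 S[\psi]=\sum_{m\ge0}\Big(\frac{\ell_m}{\ell_{m+1}}-1\Big)\psi(J^2_m),\qquad
 \frac{\lambda(I^1_n(x))}{w(\ell_{L_n})}=\frac{e^{-\Delta_n}}{\psi(J^2_{L_n})}.
\end{equation}

\begin{lemma}\label{lem:integral}
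For a shrinking self-refining target, $S[\psi]\ge\int_0^\infty\psi$ a.e. If moreover the target has bounded geometry and $\int_0^\infty\psi<\infty$, then $S[\psi]<\infty$ a.e.
\end{lemma}

\begin{proof}
Put $\tau_m=J^2_{m+1}-J^2_m\ge0$. The $m$-th term of $S[\psi]$ is $(e^{\tau_m}-1)\psi(J^2_m)$, which is at least the integral of $\psi$ over $[J^2_m,J^2_{m+1}]$. If $\tau_m\le C$, it is at most $e^C$ times the integral of $\psi(\max\{t-C,0\})$ over the same interval.
\end{proof}

\begin{proposition}\label{prop:series}
In each case of Theorem~\ref{thm:examples}, $S[\psi]$ is finite a.e.\ if the stated series converges, and infinite a.e.\ otherwise. In each case, $J^2_{m+1}/J^2_m\to1$ a.e.
\end{proposition}

\begin{proof}
Up to constant factors, the three series are $\sum_n\Phi(\psi(n))$ for the increasing functions $\Phi(u)=u$, $u\log(e/u)$ and $\sqrt u$. By the integral test, their convergence is unchanged if $\psi(t)$ is replaced by $\psi(ct)$ with $c>0$. The case of $\BB_{b'}$ follows from Lemma~\ref{lem:integral}.

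For $\CF$ we have $|I_k(x)|=1/(q_k(q_k+q_{k-1}))$. With $s=q_{k-1}/q_k\in[0,1]$ and $a=a_{k+1}$, this gives
\begin{equation}\label{eq:ratio}
 \frac{|I_k(x)|}{|I_{k+1}(x)|}=\frac{(a+s)(a+s+1)}{1+s}\in\Big[\frac{(a+1)^2}2,\ a(a+2)\Big].
\end{equation}
So the $k$-th coefficient $\ell_k/\ell_{k+1}-1$ in \eqref{eq:psi} is comparable to $a_{k+1}^2$.

The successive intervals of $\SB$ that contain $x$ have the lengths
\[ \frac1{q_k(rq_k+q_{k-1})},\qquad k\ge0,\quad1\le r\le a_{k+1}, \]
in lexicographic order of $(k,r)$. Those of $\FF$ are the same, with repetitions \cite[Propositions 4.6 and 4.11]{BCRS}, and repetitions contribute nothing to \eqref{eq:psi}. The coefficient attached to $(k,r)$ is $q_k/(rq_k+q_{k-1})\le1$ if $r<a_{k+1}$, and it is $q_{k+1}/q_k$ if $r=a_{k+1}$. For fixed $k$, the coefficients thus add up to a number in $[a_{k+1},2a_{k+1}]$. The corresponding values of $J^2$ lie in $[J^{\CF}_k,J^{\CF}_{k+1}]$.

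By L\'evy's theorem, $J^{\CF}_k\sim hk$ a.e., where $h=\pi^2/(6\log2)$. This proves the last assertion of the proposition. It also shows that, almost everywhere,
\[ \sum_ka_k^\kappa\,\psi(hk/2)<\infty\quad\Longrightarrow\quad S[\psi]<\infty\quad\Longrightarrow\quad\sum_ka_k^\kappa\,\psi(2hk)<\infty, \]
where $\kappa=2$ for $\CF$ and $\kappa=1$ for $\FF$ and $\SB$.

It remains to decide when $\sum_ku_ka_k^\kappa$ converges, for given $u_k\in(0,1/2]$. We may replace its terms by $X_k=\min\{1,u_ka_k^\kappa\}$. By \eqref{eq:ratio}, the conditional probability of $a_k=j$ given $a_1,\dots,a_{k-1}$ is comparable to $j^{-2}$. The conditional expectation of $X_k$ is therefore comparable to $\sum_jj^{-2}\min\{1,u_kj^\kappa\}$. This is of order $u_k\log(e/u_k)$ if $\kappa=1$, and of order $\sqrt{u_k}$ if $\kappa=2$. We conclude by L\'evy's conditional Borel--Cantelli lemma \cite[Chapter VII, \S4]{Doob}: almost surely, a series of adapted random variables with values in $[0,1]$ converges if and only if the series of their conditional expectations given the past converges.
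\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
The inequality in the statement reads $e^{-\Delta_n}<\psi(n)$. By Corollary~\ref{cor:loss}(i) and Proposition~\ref{prop:series}, $J^2_{L_n}\sim n\log b$ a.e. Fix $0<c_1<1/\log b<c_2$. For almost every $x$ and all large $n$,
\[ \psi(c_2J^2_{L_n})\le\psi(n)\le\psi(c_1J^2_{L_n}). \]
We now use \eqref{eq:psi} and Proposition~\ref{prop:series}. In the case of convergence, apply Theorem~\ref{thm:series}(i) with $t\mapsto\psi(c_1t)$. In the case of divergence, apply Theorem~\ref{thm:series}(ii) with $t\mapsto\psi(c_2t)$. This is allowed by Proposition~\ref{prop:transverse}, since $\BB_b$ has bounded geometry.
\end{proof}

\subsection{Sources of logarithmic weight}

Let $3\mathcal D(\alpha)$ be the sequence cut at depth $n$ at the points $i\alpha\bmod1$, $0\le i\le n$. It is shown in \cite[proof of Proposition 4.13, and Lemma 4.17]{BCRS} that, for almost every $\alpha$ and $x$,
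\[ J^{\FF}_n=2\log n+O(\log\log n),\qquad J^{3\mathcal D(\alpha)}_n=\log n+O(\log\log n). \]
So Theorem~\ref{thm:error}(i) applies, with $g=\log$, to any two of the sequences $\BB_b$, $\FF$ and $3\mathcal D(\alpha)$, in either order. This gives \eqref{eq:FB}, and for instance
\[ 2\log L_n(x,\BB_2,\FF)=n\log2+O(\log n)\quad\text{a.e.} \]

There is a constant $B>0$ such that $(\log q_m-hm/2)/(B\sqrt m)$ is asymptotically standard normal (Ibragimov's theorem, see \cite[Theorem 5.1]{BCRS}). Theorem~\ref{thm:error}(ii), with $\beta=1/2$ and $Y$ of law $\mathcal N(0,4B^2)$, yields
\[ \frac{L_n(x,\FF,\CF)-\frac{12\log2}{\pi^2}\log n}{\sqrt{\log n}}\ \longrightarrow\ \mathcal N\Big(0,\frac{8B^2}{h^3}\Big)\quad\text{in law}. \]
A limit law for this conversion is asked for at the end of \cite[Section 5]{BCRS}.

\section{Lochs-type theorems for arbitrary weight functions}\label{sec:first}

In this section we prove Theorems~\ref{thm:weights}, \ref{thm:targets} and~\ref{thm:error}. The two modes of convergence are treated together.

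\subsection{Preliminaries}

Fix one of the two modes. In the a.e.\ mode, a sequence of events holds \emph{ultimately} if almost every point belongs to all but finitely many of them. In the other mode, it holds \emph{ultimately} if their measures tend to $1$. The first property implies the second. Each is preserved by finite intersections, and by any deterministic change of index that tends to infinity. Finally, $X_n\to1$ in the chosen mode if and only if $|X_n-1|<\epsilon$ ultimately for every $\epsilon>0$.

\begin{lemma}\label{lem:transfer}
Let $f$ be a nondecreasing scale and $0<c<c'$.
\begin{enumerate}[(i)]
\item If $H_m\le cf(m)$ ultimately, then $G_m\le c'f(m)$ ultimately.
\item If $G_m\ge c'f(m)$ ultimately, then $H_m\ge cf(m)$ ultimately.
\end{enumerate}
In particular, $H_m/f(m)\to1$ implies $G_m/f(m)\to1$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:blocks}. The indices $u(m)$ and $v(m)$ are deterministic and tend to infinity, and $f(u(m))$ and $f(v(m))$ differ from $f(m)$ by less than $1$.
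\end{proof}

\begin{proposition}\label{prop:sandwich}
Let $f$ be a nondecreasing scale with $H_m/f(m)\to1$, and let $f_1$ be a weight function of $\PP^1$. For each $\epsilon\in(0,1)$, the inequalities \eqref{eq:sandwich} hold ultimately with $M=M_f$.
\end{proposition}

\begin{proof}
The indices
\begin{equation}\label{eq:mpm}
 m^-=M_f\big((1-\epsilon)f_1(n)\big),\qquad m^+=M_f\big((1+\epsilon)f_1(n)\big)+1
\end{equation}
tend to infinity with $n$. They satisfy $f(m^-)\le(1-\epsilon)f_1(n)$ and $f(m^+)>(1+\epsilon)f_1(n)$. By the hypotheses and Lemma~\ref{lem:transfer}, ultimately
\[ G_{m^-}<(1-\epsilon/2)f_1(n)<J^1_n<(1+\epsilon/2)f_1(n)<H_{m^+}. \]
By \eqref{eq:duality}, this implies $m^-\le L_n<m^+$.
\end{proof}

\subsection{The admissible weights}

\begin{proof}[Proof of Theorem~\ref{thm:weights}]
(i) By Proposition~\ref{prop:sandwich} and Lemma~\ref{lem:scales}(i), it suffices to show that $H_m/f_2^*(m)\to1$. In the a.e.\ mode, take infima over $j\ge m$ in the inequalities $(1-\epsilon)f_2(j)\le J^2_j\le(1+\epsilon)f_2(j)$, valid for large $j$. In the other mode the target is self-refining. Choose $j(m)\ge m$ with $f_2(j(m))=f_2^*(m)$. Ultimately,
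\[ (1-\epsilon)f_2(m)\le J^2_m\le J^2_{j(m)}\le(1+\epsilon)f_2^*(m). \]
Hence $f_2\sim f_2^*$, and the claim follows because $H_m=J^2_m$.

(ii) We first note that $f_2(L_n)\le(1+2\epsilon)f_1(n)$ ultimately, for every $\epsilon\in(0,1)$. Indeed, by (i), $L_n$ is ultimately finite and at least $M((1-\epsilon)f_1(n))$, which tends to infinity. In the a.e.\ mode the bound follows from $J^2_{L_n}\le J^1_n$. In the other mode it follows from $f_2^*(L_n)\le(1+\epsilon)f_1(n)$ and $f_2\sim f_2^*$. On the other hand, (i) and Lemma~\ref{lem:scales}(i) give, ultimately,
\[ f_2(L_n)\ge f_2^*(L_n)\ge f_2\big(M((1-\epsilon)f_1(n))\big). \]
So \eqref{eq:star} implies \eqref{eq:law}.

Suppose now that \eqref{eq:star} fails. The lower limit in \eqref{eq:star} is at most $1$, and it does not decrease as $\epsilon$ decreases. So there is $\delta\in(0,1)$ such that, for each $\epsilon\in(0,\delta)$, infinitely many $n$ satisfy
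\[ f_2(m)\le(1-\delta)f_1(n),\qquad\text{where }m=M((1-\epsilon)f_1(n)). \]
For these $n$, if large, we also have $m=M((1-\delta)f_1(n))$. Take $\epsilon_j\to0$ in $(0,\delta)$. Choose such pairs $(n_j,m_j)$ for $\epsilon=\epsilon_j$, with $n_j$ increasing and so large that
\begin{equation}\label{eq:choice}
 \lambda\big(H_{m_j+1}\ge(1-\epsilon_j)f_2^*(m_j+1)\big)\ge1-1/j.
\end{equation}
Put $\tilde f(n_j)=(1-\epsilon_j)^2f_1(n_j)$, and $\tilde f(n)=f_1(n)$ for all other $n$. For $n\ge1$, let $P^1_n$ consist of $\max\{1,\lfloor e^{\tilde f(n)}\rfloor\}$ intervals of equal measure. This source has the a.e.\ weight function $f_1$. For large $j$, on the event in \eqref{eq:choice},
\[ J^1_{n_j}\le(1-\epsilon_j)^2f_1(n_j)<(1-\epsilon_j)f_2^*(m_j+1)\le H_{m_j+1}, \]
so that $L_{n_j}\le m_j$ by \eqref{eq:duality}. By (i) with $\epsilon=\delta$, we have $\lambda(L_{n_j}\ge m_j)\to1$. Thus $\lambda(L_{n_j}=m_j)\to1$. Since $f_2(m_j)\le(1-\delta)f_1(n_j)$, the law fails in measure, and therefore also a.e.

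(iii) If $f_2$ or $f_2^*$ is regular, then $f_2(M(t))/t\to1$ and $f_2^*$ is regular, by Lemma~\ref{lem:scales}. The lower limit in \eqref{eq:star} is then $1-\epsilon$. Conversely, assume \eqref{eq:star} for $f_1(n)=n$. Since $f_2\circ M$ is nondecreasing and $f_2(M(t))\le t$, we get $f_2(M(t))/t\to1$. So $f_2^*$ is regular by Lemma~\ref{lem:scales}(iii).
\end{proof}

\subsection{The admissible targets}

\begin{proof}[Proof of Theorem~\ref{thm:targets}]
That (c) implies (a) follows from Proposition~\ref{prop:sandwich}, Lemma~\ref{lem:scales}(ii) and the monotonicity of $f_2$. To see that (a) implies (b), let $P^1_n$ consist of $2^n$ intervals of equal measure.

Assume (b) and let $0<\epsilon<1/3$. Put $n^\pm=M_{f_1}((1\pm\epsilon)f_2(m))$. By Lemma~\ref{lem:scales}, $n^\pm\to\infty$ and $f_1(n^\pm)\sim(1\pm\epsilon)f_2(m)$ as $m\to\infty$. Hence, ultimately in $m$,
\begin{align*}
 f_2(m)&<f_2(L_{n^+})\le(1+2\epsilon)f_2(m), & J^1_{n^+}&\le(1+2\epsilon)f_2(m),\\
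 f_2(m)&>f_2(L_{n^-}), & J^1_{n^-}&\ge(1-2\epsilon)f_2(m).
\end{align*}
The first line gives $L_{n^+}\ge m+1$. Therefore $f_2(m+1)\le(1+2\epsilon)f_2(m)$ for large $m$, and $H_m\le(1+2\epsilon)f_2(m)$ ultimately, by \eqref{eq:duality}. The second line gives $L_{n^-}<m$, and so $G_m\ge(1-2\epsilon)f_2(m)$ ultimately, again by \eqref{eq:duality}. By Lemma~\ref{lem:transfer}, $H_m\ge(1-3\epsilon)f_2(m)$ ultimately. This proves (c).

Finally, assume (c), and let $\PP^1$ and a scale $f_1$ satisfy \eqref{eq:law}. Define $m^\pm$ by \eqref{eq:mpm} with $f=f_2$. Ultimately $f_2(m^-)<f_2(L_n)<f_2(m^+)$, so $m^-<L_n<m^+$. By \eqref{eq:duality},
\[ H_{m^-}\le J^1_n\le G_{m^+}. \]
Since $f_2$ is regular, $f_2(m^\pm)\sim(1\pm\epsilon)f_1(n)$. After division by $f_1(n)$, the outer terms thus tend to $1-\epsilon$ and $1+\epsilon$. So $f_1$ is a weight function of $\PP^1$. The converse is (a).
\end{proof}

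\subsection{Remainders and limit laws}

\begin{proof}[Proof of Theorem~\ref{thm:error}]
(i) Since $g(t)=o(t)$, the $f_i$ are a.e.\ weight functions and $f_2$ is regular. By Theorem~\ref{thm:weights}, almost everywhere, $L_n\to\infty$ and $f_2(L_n+1)\sim f_2(L_n)\sim f_1(n)$. Lemma~\ref{lem:blocks} and the inequality $H_{v(m)}\le J^2_{v(m)}$ give $G_m\le f_2(m)+O(g(f_2(m)))$ a.e. By \eqref{eq:duality},
\[ J^2_{L_n}\le J^1_n\le G_{L_n+1}. \]
The left side equals $f_2(L_n)+O(g(f_1(n)))$, and the right side is at most a quantity of the same form. The middle term is $f_1(n)+O(g(f_1(n)))$.

(ii) Let $y$ be real with $\mathbb P(Y=-hy)=0$, and put $m=\lceil t_n+yt_n^\beta\rceil$. Then $m\sim t_n$ and
\[ H_m-J^1_n=(H_m-hm)+hyt_n^\beta-(J^1_n-f_1(n))+O(1). \]
So $(H_m-J^1_n)/t_n^\beta$ converges in law to $Y+hy$. By \eqref{eq:tail}, the same is true with $G_m$ in place of $H_m$. By \eqref{eq:duality}, the measure $\lambda(L_n\ge t_n+yt_n^\beta)$ lies between $\lambda(G_m<J^1_n)$ and $\lambda(H_m\le J^1_n)$. Both tend to $\mathbb P(-Y/h\ge y)$.
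\end{proof}

\section{The dichotomy for the loss}\label{sec:second}

In this section we prove Theorem~\ref{thm:series} and Corollary~\ref{cor:loss}. Section~\ref{ssec:stop} rewrites $S_w$ in terms of stopped partitions. The cases of convergence and divergence are treated in Sections~\ref{ssec:conv} and~\ref{ssec:div}. The target is shrinking and self-refining, so any two of its intervals are nested or disjoint.

\subsection{Preliminaries}\label{ssec:stop}

For $k\ge1$, put
\[ r_k=3^{-k}w(1),\qquad\sigma_k(x)=\min\{m:\ w(\ell_m(x))\le r_k\}, \]
and
\[ A_k(x)=I^2_{\sigma_k(x)}(x),\qquad\pi_k(x)=\frac{r_k}{\lambda(A_k(x))}. \]
Almost everywhere, the $\sigma_k$ are finite, nondecreasing in $k$, and tend to infinity. All points of $A_k(x)$ have the same target intervals up to depth $\sigma_k(x)$. The intervals $A_k(x)$ therefore form a partition $Q_k$, and $Q_{k+1}$ refines $Q_k$. By the minimality of $\sigma_k$,
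\begin{equation}\label{eq:ancestor}
 w(\lambda(I))>r_k\quad\text{if a target interval $I$ strictly contains some }A\in Q_k.
\end{equation}

\begin{lemma}\label{lem:rewrite}
Almost everywhere, $S_w<\infty$ if and only if $\sum_k\pi_k<\infty$.
\end{lemma}

\begin{proof}
We have $1/\lambda(A_k)=1+\sum_{m<\sigma_k}(1/\ell_{m+1}-1/\ell_m)$, and $m<\sigma_k$ means that $r_k<w(\ell_m)$. Hence
\[ \sum_k\pi_k=\sum_kr_k+\sum_{m\ge0}\Big(\frac1{\ell_{m+1}}-\frac1{\ell_m}\Big)\sum_{k:\,r_k<w(\ell_m)}r_k. \]
For $0<y\le w(1)$, the largest $r_k$ less than $y$ is at least $y/3$. So the inner sum lies between $w(\ell_m)/2$ and $3w(\ell_m)/2$.
\end{proof}

\subsection{The case of convergence}\label{ssec:conv}

The following argument is the stopping argument behind L\'evy's conditional Borel--Cantelli lemma.

\begin{proposition}\label{prop:conv}
For almost every $x$ with $S_w(x)<\infty$, the inequality $d(x,A_k(x))>r_k$ holds for all large $k$.
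\end{proposition}

\begin{proof}
Let $Z_k=\{x:d(x,A_k(x))\le r_k\}$. For $A\in Q_k$, we have $\lambda(Z_k\cap A)\le2r_k=2\int_A\pi_k\,d\lambda$. Fix $C\in\N$. The set $T_k=\{\pi_1+\dots+\pi_k\le C\}$ is a union of intervals of $Q_k$, and $\sum_k\pi_k\mathbf 1_{T_k}\le C$. Thus
\[ \sum_k\lambda(Z_k\cap T_k)\le2\int\sum_k\pi_k\mathbf 1_{T_k}\,d\lambda\le2C. \]
By the Borel--Cantelli lemma, almost every point of $\bigcap_kT_k$ lies in only finitely many $Z_k$. Take the union over $C$ and use Lemma~\ref{lem:rewrite}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:series}(i)]
Let $x$ be as in Proposition~\ref{prop:conv}, with $\lambda(I^1_n(x))\to0$. For large $n$, define $k$ by $r_{k+1}<\lambda(I^1_n(x))\le r_k$. Then $k\to\infty$ with $n$, so $I^1_n(x)\subseteq A_k(x)$ for large $n$ by \eqref{eq:room}. Hence $L_n\ge\sigma_k$, and
\[ w(\ell_{L_n})\le r_k<3\lambda(I^1_n(x)). \]
Applying this to the gauges $jw$, for $j=1,2,\dots$, gives the assertion.
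\end{proof}

\subsection{The case of divergence}\label{ssec:div}

For each $A\in\bigcup_kQ_k$, choose one of its endpoints $z_A$. For $A\in Q_k$, put
\[ V_k(A)=\{x\in A:\ |F(x)-F(z_A)|\le r_k\},\qquad V_k=\bigcup_{A\in Q_k}V_k(A). \]
The sets $V_k$ need not be unions of intervals of any $Q_j$, so L\'evy's lemma does not apply to them. We use a packing argument instead.

\begin{proposition}\label{prop:div}
For any choice of the endpoints $z_A$, almost every $x$ with $S_w(x)=\infty$ belongs to infinitely many $V_k$.
\end{proposition}

\begin{proof}
Fix $k_0$, and let $N$ be the set of points that lie in no $V_k$ with $k\ge k_0$. By Lemma~\ref{lem:rewrite}, it suffices to prove that
\begin{equation}\label{eq:packing}
 \int_N\sum_{k\ge k_0}\pi_k\,d\lambda\le2.
\end{equation}
Call a pair $(k,A)$ \emph{active} if $k\ge k_0$, $A\in Q_k$ and $A\cap N\ne\emptyset$. For such a pair, $V_k(A)$ is a proper subinterval of $A$ adjacent to $z_A$. It has measure exactly $r_k$, and its other endpoint $y$ lies in $A$.

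Let $(k',A')$ also be active, with $k'>k$, and suppose that $A'$ meets $V_k(A)$. Then $A'\subseteq A$. Since $A'$ contains a point of $N$, it also meets $A\setminus V_k(A)$. So $A'$ contains $y$. For each $k'>k$, there is therefore at most one such $A'$. It follows that the set
\[ U(k,A)=V_k(A)\setminus\bigcup_{(k',A')\text{ active},\ k'>k}V_{k'}(A') \]
has measure at least $r_k-\sum_{k'>k}r_{k'}=r_k/2$. The sets $U(k,A)$ of distinct active pairs are disjoint. Consequently,
\[ \int_N\sum_{k\ge k_0}\pi_k\,d\lambda=\sum_{(k,A)\text{ active}}r_k\frac{\lambda(A\cap N)}{\lambda(A)}\le\sum_{(k,A)\text{ active}}2\lambda(U(k,A))\le2, \]
which is \eqref{eq:packing}.
\end{proof}

A point close to $z_A$ need not lie in the source interval that contains $z_A$. We deal with this by a density argument that goes back to Cassels \cite{Cas}.

\begin{proof}[Proof of Theorem~\ref{thm:series}(ii)]
Let $c$ and $\delta$ be the constants of bounded geometry and of transversality. Whenever possible, choose $z_A$ so that it lies in a source interval of measure at most $\lambda(A)^{1+\delta}$. Call a source interval $K$ \emph{wasteful} if $\lambda(K)<w(\lambda(I))$ for every target interval $I\supseteq K$.

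\emph{Step 1: endpoints near $x$.} At most $r_k^{-1/(1+\delta)}$ intervals $A\in Q_k$ satisfy $\lambda(A)^{1+\delta}>r_k$. The corresponding sets $V_k(A)$ have total measure at most $r_k^{\delta/(1+\delta)}$, which is summable in $k$. We combine the Borel--Cantelli lemma, Proposition~\ref{prop:div} and transversality. For almost every $x$ with $S_w(x)=\infty$, we obtain infinitely many $k$ such that, with $A=A_k(x)$,
\begin{equation}\label{eq:near}
 |F(x)-F(z_A)|\le r_k
\end{equation}
and $z_A$ lies in a source interval of measure at most $r_k$.

\emph{Step 2: wasteful intervals near $x$.} Take such a $k$ with $r_k<1$. Let $K$ be the source interval of least depth that contains $z_A$ and has measure at most $r_k$. Its parent contains $z_A$ and has measure greater than $r_k$. So $cr_k\le\lambda(K)\le r_k$. A target interval $I\supseteq K$ is open and contains $z_A$. It therefore meets $A$ without being contained in $A$, and so it strictly contains $A$. By \eqref{eq:ancestor}, $K$ is wasteful. By \eqref{eq:near},
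\[ K\subseteq B_k(x):=\{y:\ |F(y)-F(x)|\le2r_k\}. \]

\emph{Step 3: density.} Let $W_j$ be the union of the wasteful intervals of measure at most $1/j$. By Step 2, almost every $x$ with $S_w(x)=\infty$ satisfies
\[ \limsup_{k\to\infty}\frac{\lambda(W_j\cap B_k(x))}{r_k}\ge c. \]
By the Lebesgue density theorem, transported by $F$, this quotient tends to $0$ for almost every $x\notin W_j$. So almost every $x$ with $S_w(x)=\infty$ lies in all the $W_j$. For such $x$, the interval $I^1_n(x)$ is wasteful for infinitely many $n$, and then $\lambda(I^1_n(x))<w(\ell_{L_n})$. Applying this to the gauges $w/i$, for $i=1,2,\dots$, proves (ii).

It remains to construct a source as in (ii). Starting from $(0,1)$, split each interval $K$ into two intervals of measure at least $\lambda(K)/3$, at a point that is not an endpoint of a target interval. This is possible, because the first condition is met by a set of points of positive measure and the second excludes only countably many. The resulting sequence has bounded geometry, and its intervals of depth $n$ have measure at most $(2/3)^n$. Every target endpoint in $(0,1)$ lies in one of them at each depth, so it is transverse to the target.
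\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:loss}]
(i) Let $\theta>1$ be rational and $w(s)=s^{\theta^2}$. If $J^2_{m+1}\le\theta J^2_m$, then $w(\ell_m)\le\ell_{m+1}^\theta$, and the $m$-th term of $S_w$ is at most $\int_{1/\ell_m}^{1/\ell_{m+1}}t^{-\theta}\,dt$. So $S_w$ is finite wherever $J^2_{m+1}/J^2_m\to1$. At almost all these points, Theorem~\ref{thm:series}(i) gives $J^2_{L_n}\le J^1_n\le\theta^2J^2_{L_n}$ for large $n$. Let $\theta\to1$.

(ii) Take $\psi(t)=(1+t)^{-1-\epsilon}$. By Lemma~\ref{lem:integral}, Theorem~\ref{thm:series}(i) and \eqref{eq:psi}, almost everywhere and for large $n$,
\[ \Delta_n\le(1+\epsilon)\log(1+J^2_{L_n})\le(1+\epsilon)\log(1+J^1_n). \]

(iii) Take $\psi(t)=(1+t)^{-1}$. By Lemma~\ref{lem:integral}, Theorem~\ref{thm:series}(ii) and \eqref{eq:psi}, almost everywhere, $e^{\Delta_n}>1+J^2_{L_n}$ for infinitely many $n$. For these $n$ we have $J^1_n=J^2_{L_n}+\Delta_n\le2e^{\Delta_n}$.
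\end{proof}

\section{Final remarks and open questions}\label{sec:final}

The following examples, for the Lebesgue measure, concern the hypotheses that remain in Theorems~\ref{thm:weights} and~\ref{thm:series}(ii).

Self-refinement cannot simply be dropped from the version in measure of Theorem~\ref{thm:weights}. For $m=2^k+i$ with $0\le i<2^k$, let $P^2_m$ consist of $(i2^{-k},(i+1)2^{-k})$ and of the binary intervals of depth $m$ outside it. Then $m\log2$ is a weight function in measure, but $k\log2\le H_m\le(k+1)\log2$. Theorem~\ref{thm:targets} gives the correct law for this target, which is $\log L_n\sim f_1(n)$.

Neither assumption of Theorem~\ref{thm:series}(ii) can be omitted. Take $\PP^2=\BB_2$ and $\psi(t)=1/(1+t)$, so that $S[\psi]=\infty$. The source $\BB_2$ has bounded geometry and no loss. Next, let $P^1_n$ be the ternary partition of depth $n^3$, which gives a transverse source. Let $m$ be least with $2^{-m}\le n^23^{-n^3}$. The intervals of $P^1_n$ that contain a multiple of $2^{-m}$ have total length at most $2/n^2$. So $\Delta_n\le2\log n$ for large $n$, almost everywhere. In both examples, the quotient in \eqref{eq:psi} tends to infinity.

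Two questions are left open. The first concerns particular sources without bounded geometry, such as $\CF$ and $\FF$. Corollary~\ref{cor:loss}(ii) bounds their loss in the conversion to an integer base, but we have not shown that this bound is attained. The second concerns limit laws when source and target fluctuate on the same scale. Proposition~\ref{prop:duality} reduces this problem to the joint law of $J^1_n$ and $H_m$. It would be interesting to know when these are asymptotically independent for two nonlinear fibred systems.

\end{document}
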